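\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathrm g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The signature of pinched four-manifolds]{An elementary bound on the signature of pinched four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

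\begin{document}
\begin{abstract}
We give a short proof, which can be checked by hand, of the inequality of Bettiol, Kummer, and Mendes between the signature and the Euler characteristic of $\delta$-pinched oriented $4$-manifolds. Our constant equals theirs if $\delta\geq\delta_3\cong0.211$, and is strictly smaller otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Curvature conditions on a $4$-manifold $M$ restrict its \emph{geography}, that is, the possible values of its signature $\sigma(M)$ and Euler characteristic $\chi(M)$. The condition studied here is pinching. Given $0<\delta\leq1$, a complete Riemannian manifold without boundary is \emph{positively $\delta$-pinched} if $\delta\leq\sec\leq1$, \emph{negatively $\delta$-pinched} if $-1\leq\sec\leq-\delta$, and \emph{$\delta$-pinched} in either case. Bettiol, Kummer, and Mendes~\cite[Thm.~A]{bkm} proved that oriented $\delta$-pinched $4$-manifolds of finite volume satisfy
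\begin{equation}\label{eq:bkm}
|\sigma(M)|\leq\lambda(\delta)\,\chi(M),
\end{equation}
where $\lambda$ is the explicit function recalled in \eqref{eq:lambda}. Here and below, $\sigma(M)$ denotes the $L^2$-signature if $M$ is noncompact. Our purpose is to give an elementary proof of this theorem, in the following stronger form.

\begin{mainthm}\label{mainthm}
Every oriented $\delta$-pinched $4$-manifold $(M^4,\g)$ of finite volume satisfies $|\sigma(M)|\leq\Lambda(\delta)\,\chi(M)$, where
\begin{equation}\label{eq:Lambda}
\Lambda(\delta)=\begin{cases}
\dfrac13\left(\sqrt{1+\dfrac{2}{3\delta}}-1\right), & 0<\delta\leq\delta_0,\\[12pt]
\dfrac{8(1-\delta)^2}{24\delta^2-12\delta+15}, & \delta_0\leq\delta\leq1,
\end{cases}
\end{equation}
and $\delta_0\cong0.173$ is the least $\delta>0$ at which the two expressions agree. Moreover, $\Lambda\leq\lambda$ on $(0,1]$, and \eqref{eq:bkm} holds.
\end{mainthm}

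The function $\Lambda$ has all the properties listed for $\lambda$ in \cite[Thm.~A]{bkm}: it is continuous and strictly decreasing, $\Lambda(0_+)=+\infty$, $\Lambda\big(\frac{1}{1+3\sqrt3}\big)<\frac12$, $\Lambda\big(\frac14\big)=\frac13$, and $\Lambda(1)=0$. For $\delta\geq\delta_0$, no pointwise comparison of the integrands of $\sigma(M)$ and $\chi(M)$ gives a smaller constant, see Remark~\ref{rem:sharp}. We make no such claim for $\delta<\delta_0$.

Earlier inequalities of this type are due to Polombo~\cite{polombo}, for $\delta\leq\frac14$, and to Ville~\cite{ville-neg,ville-pos}, who proved $|\sigma(M)|\leq\frac13\chi(M)$ under negative $\frac14$-pinching and $|\sigma(M)|<\frac12\chi(M)$ under positive $\frac4{19}$-pinching.

\subsection{Positively pinched 4-manifolds}
We have $\Lambda(\delta)<\frac12$ as soon as $\delta>\frac8{63}\cong0.127$, whereas the corresponding threshold for $\lambda$ is about $0.156$. The argument by which \cite[Thm.~B]{bkm} is deduced from \eqref{eq:bkm} therefore gives:

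\begin{maincor}\label{maincor}
A simply-connected positively $\delta$-pinched $4$-manifold with definite intersection form and $\delta>\frac8{63}$ is homeomorphic to $S^4$ or $\C P^2$.
\end{maincor}

Di\'ogenes and Ribeiro~\cite[Thm.~1]{dr} showed that the intersection form is automatically definite if $\delta\geq\frac1{1+3\sqrt3}\cong0.161$, so this recovers \cite[Thm.~B]{bkm}.

\subsection{Methods of proof}
As in \cite{bkm,ville-neg,ville-pos}, we compare the two integrands pointwise. The difficulty is that the traceless Ricci tensor enters the Euler integrand with a negative sign. In \cite{bkm}, this is handled by two independent arguments. One minimizes a quadratic polynomial on a $6$-simplex, with $41$ faces contributing candidates, and the other extends Ville's estimates by optimizing on four polyhedra. Each ends with a cylindrical algebraic decomposition, and both are needed to obtain $\lambda$.

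We retain from \cite{bkm} the idea of applying the Finsler--Thorpe Trick to both curvature bounds. This places a normalized curvature operator between $0$ and a diagonal matrix, and taking two traces then gives two bounds on the traceless Ricci part (Proposition~\ref{prop:ricci}). The first is a weak form of \cite[Prop.~5.3]{bkm}. The second is the new ingredient: it is linear, and it forces the traceless Ricci part to vanish at the extremal operator. We use the first bound when the self-dual Weyl tensor is small, and the second when it is large. All that remains is to complete a square and to evaluate a concave quadratic in one variable at two points.

The use of the upper curvature bound to control the traceless Ricci part, and of concavity to reduce to extreme cases, goes back to Ville; see \cite[App.~A]{bkm}. A related trace argument, involving only the lower curvature bound, appears in Luo and Wang~\cite[Lemma~3.1]{luo-wang}. No result of \cite{bkm} is used in our proofs.

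\subsection{\texorpdfstring{Explicit function $\lambda(\delta)$}{Explicit function}}
The function in \eqref{eq:bkm} is
\begin{equation}\label{eq:lambda}
\lambda(\delta)=\begin{cases}
\dfrac{\sqrt{\frac{24}{\delta}+8-8\delta+\delta^2}+\delta-4}{6(3-\delta)}, & 0<\delta<\delta_1,\\[10pt]
\dfrac{4(1-\delta)}{3\sqrt{15\,\delta(\delta+2)}}, & \delta_1\leq\delta<\delta_2,\\[12pt]
\dfrac{2\big(p-\sqrt{3q}\,\big)}{3(1-\delta)^2}, & \delta_2\leq\delta<\delta_3,\\[10pt]
\dfrac{8(1-\delta)^2}{24\delta^2-12\delta+15}, & \delta_3\leq\delta\leq1,
\end{cases}
\end{equation}
where $p=13\delta^2+4\delta+1$ and $q=55\delta^4+40\delta^3+6\delta^2+8\delta-1$. Consecutive branches meet at the algebraic numbers $\delta_1\cong0.069$, $\delta_2\cong0.191$, and $\delta_3\cong0.211$, the last of which is a root of
\begin{equation}\label{eq:f}
f(\delta)=140\delta^4+40\delta^3-6\delta^2+88\delta-19.
\end{equation}
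These formulas are needed only in Appendix~\ref{app}, where we check that $\Lambda\leq\lambda$.

\section{Preliminaries on 4-manifolds}

This section collects the classical facts that we need. For real matrices of equal size, we write $\langle X,Y\rangle=\tr(X^{\mathrm t}Y)$ and $|X|^2=\langle X,X\rangle$. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive-semidefinite, and $X_0$ is the traceless part of~$X$.

\subsection{Four-dimensional curvature operators}
The Hodge star $*$ splits $\wedge^2\R^4$ into its $3$-dimensional $(\pm1)$-eigenspaces $\wedge^2_\pm\R^4$. An algebraic curvature operator then has the block form
\begin{equation}\label{eq:blocks}
R=\begin{pmatrix}u\id+W_+ & Z^{\mathrm t}\\ Z & u\id+W_-\end{pmatrix},
\end{equation}
where $u=\frac16\tr R$, the traceless symmetric matrices $W_\pm$ are the two halves of the Weyl tensor, and $Z$ encodes the traceless Ricci tensor; see \cite[Chap.~1.G--H]{besse}. Using the singular value decomposition, we always choose orthonormal bases of $\wedge^2_\pm\R^4$ in which \emph{$Z$ is diagonal}. The matrices $W_\pm$ need not be diagonal.

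\subsection{Sectional curvature}
The sectional curvatures of $R$ are the numbers $\sec_R(\xi)=\langle R\xi,\xi\rangle$, where $|\xi|=1$ and $\xi$ is decomposable, i.e., $\langle *\xi,\xi\rangle=0$. We include a proof of the following result of Finsler~\cite{finsler} and Thorpe~\cite{thorpe}.

\begin{lemma}[Finsler--Thorpe Trick]\label{lem:thorpe}
If $\sec_R\geq0$, then $R+t\,*\succeq0$ for some $t\in\R$.
\end{lemma}

\begin{proof}
Let $Q(\xi)=\langle R\xi,\xi\rangle$ and $H(\xi)=\langle*\xi,\xi\rangle$, so that $Q\geq0$ wherever $H=0$. Given $\xi,\eta$ with $H(\xi)=1$ and $H(\eta)=-1$, choose $s\in\R$ with $H(s\xi+\eta)=0$. Every quadratic form $F$ satisfies
\[
F(s\xi+\eta)+F(\xi-s\eta)=(1+s^2)\big(F(\xi)+F(\eta)\big).
\]
Taking $F=H$ gives $H(\xi-s\eta)=0$, and then taking $F=Q$ gives $Q(\xi)+Q(\eta)\geq0$. Hence $m=\inf_{H=1}Q$ is finite, and $Q-mH\geq0$ wherever $H\in\{-1,0,1\}$. By homogeneity, we may take $t=-m$.
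\end{proof}

\subsection{Integral formulas}
In the notation of \eqref{eq:blocks}, set
\begin{equation}\label{eq:integrands}
\begin{aligned}
\underline\chi(R)&=\tfrac18\big(6u^2+|W_+|^2+|W_-|^2-2|Z|^2\big),\\
\underline\sigma(R)&=\tfrac1{12}\big(|W_+|^2-|W_-|^2\big).
\end{aligned}
\end{equation}
If $(M^4,\g)$ is oriented, $\delta$-pinched, and of finite volume, then
\begin{equation}\label{eq:integrals}
\chi(M)=\frac1{\pi^2}\int_M\underline\chi(R)\,\vol_\g,\qquad
\sigma(M)=\frac1{\pi^2}\int_M\underline\sigma(R)\,\vol_\g.
\end{equation}
For closed $M$, these are the Chern--Gauss--Bonnet and Hirzebruch formulas, see \cite[p.~161]{besse}. A noncompact $M$ must be negatively pinched, so it has finite topological type~\cite[Thm.~10.5]{bgs} and its universal cover has bounded curvature and infinite injectivity radius. In this case, \eqref{eq:integrals} is due to Cheeger and Gromov~\cite{cg1,cg2}, with $\sigma(M)$ the $L^2$-signature. As in \cite{bkm}, this is the only global input to Theorem~\ref{mainthm}.

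\section{Pinched curvature operators}

We now encode pinched curvature operators by a class of matrices that does not depend on $\delta$.

\begin{definition}
A $6\times6$ matrix $P$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
0\preceq P=\begin{pmatrix}A&C\\C&B\end{pmatrix}\preceq\begin{pmatrix}\alpha\id&0\\0&(1-\alpha)\id\end{pmatrix}
\end{equation}
for some symmetric $3\times3$ matrices $A,B,C$ and some $\alpha\in[0,1]$. To such a matrix we associate the nonnegative numbers
\[
a=\tr A,\qquad b=\tr B,\qquad x=\sqrt{\tfrac32}\,|A_0|,\qquad y=\sqrt{\tfrac32}\,|B_0|.
\]
\end{definition}

The eigenvalues $0\leq a_1\leq a_2\leq a_3\leq1$ of $A$ satisfy $x^2=\frac12\sum_{i<j}(a_i-a_j)^2\leq(a_3-a_1)^2$. Thus $x\leq a_3$, and so
\begin{equation}\label{eq:x}
x\leq a\quad\text{and}\quad x\leq1.
\end{equation}
For $0<\delta<1$, define
\begin{equation}\label{eq:G}
\kappa=\frac{3\delta}{1-\delta},\qquad G_\kappa(P)=(\kappa+a+b)^2+4x^2+4y^2-12|C|^2.
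\end{equation}

\begin{proposition}\label{prop:normal}
If $0<\delta<1$ and $\delta\leq\sec_R\leq1$, then there is an admissible matrix $P$ such that
\[
\underline\chi(R)=\tfrac1{12}(1-\delta)^2\,G_\kappa(P),\qquad
\underline\sigma(R)=\tfrac29(1-\delta)^2\,(x^2-y^2).
\]
\end{proposition}

\begin{proof}
The operator $S=\frac1{1-\delta}(R-\delta\id)$ has $0\leq\sec_S\leq1$. By Lemma~\ref{lem:thorpe}, there are $t_1,t_2\in\R$ with $S+t_1\,*\succeq0$ and $\id-S+t_2\,*\succeq0$. Then $P=\frac12(S+t_1\,*)$ satisfies
\[
0\preceq P\preceq\tfrac12\big(\id+(t_1+t_2)\,*\big).
\]
Since $Z$ is diagonal, this is \eqref{eq:admissible} with $\alpha=\frac12(1+t_1+t_2)$, which necessarily lies in $[0,1]$. Comparing traces and blocks, we find
\[
u=\tfrac13(1-\delta)(\kappa+a+b),\qquad (W_+,W_-,Z)=2(1-\delta)\,(A_0,B_0,C).
\]
Substituting these in \eqref{eq:integrands} gives the result.
\end{proof}

\section{Traceless Ricci bounds}

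The only negative term in \eqref{eq:G} is $-12|C|^2$, and we estimate it in two ways.

\begin{proposition}\label{prop:ricci}
Every admissible matrix satisfies:
\begin{enumerate}
\item[\rm (i)] $3|C|^2\leq ab+2xy$,
\item[\rm (ii)] $2|C|\leq1-x+\frac13(a-x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugating $P$ by the isometry $(v,w)\mapsto(w,-v)$ shows that $P'=\left(\begin{smallmatrix}B&-C\\-C&A\end{smallmatrix}\right)$ is positive-semidefinite. Hence $0\leq\langle P,P'\rangle=2\langle A,B\rangle-2|C|^2$. (This trace inequality is known in Matrix Analysis, see e.g.~\cite{alakhrass}.) Now (i) follows from
\[
\langle A,B\rangle=\tfrac13ab+\langle A_0,B_0\rangle\leq\tfrac13ab+\tfrac23xy.
\]

For (ii), consider the $6\times3$ matrices
\[
U=\begin{pmatrix}\id\\0\end{pmatrix},\qquad V=\begin{pmatrix}A/|A|\\C/|C|\end{pmatrix},
\]
where $X/|X|$ stands for $0$ if $X=0$. We have $\langle U,PU\rangle=a$ and $\langle V,PU\rangle=|A|+|C|$, while the upper bound in \eqref{eq:admissible} gives $\langle V,PV\rangle\leq\alpha+(1-\alpha)=1$. Therefore,
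\[
0\leq\langle U-V,P(U-V)\rangle\leq a-2|A|-2|C|+1.
\]
This implies (ii), because $|A|^2=\frac13a^2+\frac23x^2\geq\big(\frac13a+\frac23x\big)^2$.
\end{proof}

These bounds eliminate all variables other than $x$ and $y$.

\begin{corollary}\label{cor:G}
Every admissible matrix satisfies
\begin{align}
G_\kappa(P)&\geq4\kappa x+4(x-y)^2,\label{eq:small}\\
G_\kappa(P)&\geq4x^2+(\kappa+x)^2-3(1-x)^2,\quad\text{if }x\geq\tfrac12.\label{eq:large}
\end{align}
\end{corollary}

\begin{proof}
Since $(\kappa+a+b)^2\geq4a(\kappa+b)$, Proposition~\ref{prop:ricci}~(i) gives $G_\kappa(P)\geq4\kappa a+4(x-y)^2$, and \eqref{eq:small} follows from $a\geq x$.

Next, let $e=a-x\geq0$. Discarding $b$ and $y$ and using Proposition~\ref{prop:ricci}~(ii), we get
\begin{align*}
G_\kappa(P)&\geq4x^2+(\kappa+x+e)^2-3\big(1-x+\tfrac e3\big)^2\\
&=4x^2+(\kappa+x)^2-3(1-x)^2+2e(\kappa+2x-1)+\tfrac23e^2.
\end{align*}
The last two terms are nonnegative if $x\geq\frac12$.
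\end{proof}

\section{Lower bounds}

It remains to combine \eqref{eq:small} and \eqref{eq:large}. For $0<\delta<1$, the two expressions in \eqref{eq:Lambda} are $\frac8{3\nu_1}$ and $\frac8{3\nu_2}$, respectively, where
\[
\nu_1(\delta)=12\delta+4\sqrt{9\delta^2+6\delta},\qquad
\nu_2(\delta)=4+(1+\kappa)^2=\frac{8\delta^2-4\delta+5}{(1-\delta)^2}.
\]
Both functions are continuous and strictly increasing on $[0,1)$, and
\[
\nu_1\big(\tfrac1{12}\big)=4<\nu_2(0),\qquad
\nu_1\big(\tfrac8{63}\big)=\tfrac{16}3<\nu_2\big(\tfrac1{12}\big),\qquad
\nu_1\big(\tfrac2{11}\big)>\tfrac{75}{11}>\nu_2\big(\tfrac2{11}\big).
\]
Thus they first agree at a point $\delta_0$ with
\begin{equation}\label{eq:delta0}
\tfrac8{63}<\delta_0<\tfrac2{11},\quad\text{and}\quad\nu_1\leq\nu_2\ \text{ on }(0,\delta_0].
\end{equation}
In particular, $\Lambda$ is continuous and strictly decreasing, and $\Lambda\big(\frac1{1+3\sqrt3}\big)<\Lambda\big(\frac8{63}\big)=\frac12$. Its other properties stated in the Introduction can be read off from \eqref{eq:Lambda}.

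\begin{theorem}\label{thm:pointwise}
Let $0<\delta<1$ and $\nu=\frac8{3\Lambda(\delta)}$. Every admissible matrix satisfies
\[
G_\kappa(P)\geq\nu\,(x^2-y^2).
\]
\end{theorem}

\begin{proof}
Suppose first that $\delta\leq\delta_0$, so that $\nu=\nu_1$ and hence $\nu^2=24\delta(\nu+4)$.

If $x\leq\frac1{2(1-\delta)}$, then $4\kappa x\geq24\delta x^2$, and \eqref{eq:small} gives
\[
G_\kappa(P)-\nu(x^2-y^2)\geq\frac{\nu^2x^2}{\nu+4}+4(x-y)^2-\nu(x^2-y^2)=\frac{\big(4x-(\nu+4)y\big)^2}{\nu+4}\geq0.
\]

If $x>\frac1{2(1-\delta)}$, then $r=\frac1x$ lies in $[1,2-2\delta]$ by \eqref{eq:x}, and \eqref{eq:large} reads
\[
G_\kappa(P)\geq\varphi(r)\,x^2,\quad\text{where}\quad\varphi(r)=4+(1+\kappa r)^2-3(r-1)^2.
\]
It suffices to show that $\varphi\geq\nu_1$ on this interval. As $\kappa<\frac23$ by \eqref{eq:delta0}, the function $\varphi$ is concave, so we only check the endpoints. We have $\varphi(1)=\nu_2\geq\nu_1$ by \eqref{eq:delta0}, and
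\[
\varphi(2-2\delta)=2+24\delta+24\delta^2=32\delta+\tfrac43+\tfrac23(1-6\delta)^2\geq\nu_1,
\]
because $2\sqrt{9\delta^2+6\delta}\leq9\delta+\big(\delta+\frac23\big)$ by the AM--GM inequality.

Now suppose that $\delta\geq\delta_0$, so that $\nu=\nu_2$. Keep $P$ fixed, and regard
\[
\psi(\kappa)=G_\kappa(P)-\big(4+(1+\kappa)^2\big)(x^2-y^2)
\]
as a function of $\kappa$, which increases with $\delta$. We have just shown that $\psi\geq0$ when $\delta=\delta_0$. Moreover, by \eqref{eq:x},
\[
\tfrac12\psi'(\kappa)=\kappa+a+b-(1+\kappa)(x^2-y^2)\geq\kappa(1-x^2)+(a-x^2)\geq0.
\]
Hence $\psi\geq0$ whenever $\delta_0\leq\delta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If $\delta=1$, then $W_\pm=0$, so $\sigma(M)=0$ by \eqref{eq:integrals}, as required by $\Lambda(1)=\lambda(1)=0$. Let $\delta<1$. The integrands \eqref{eq:integrands} are unchanged if $R$ is replaced with $-R$. Thus, for either sign of the curvature, Proposition~\ref{prop:normal} and Theorem~\ref{thm:pointwise} give $\underline\sigma(R)\leq\Lambda(\delta)\,\underline\chi(R)$ at every point. Reversing the orientation preserves $\underline\chi$ and changes the sign of $\underline\sigma$, so
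\begin{equation}\label{eq:pointwise}
|\underline\sigma(R)|\leq\Lambda(\delta)\,\underline\chi(R).
\end{equation}
By \eqref{eq:integrals}, this integrates to $|\sigma(M)|\leq\Lambda(\delta)\,\chi(M)$. In particular, $\chi(M)\geq0$, so \eqref{eq:bkm} follows from the inequality $\Lambda\leq\lambda$ of Proposition~\ref{prop:compare}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $R_{\C P^2}$ be the Fubini--Study curvature operator with $1\leq\sec\leq4$. The operator $R=\frac{1-\delta}3R_{\C P^2}+\frac{4\delta-1}3\id$, a vertex of the Einstein simplex of \cite{bkm}, satisfies $\delta\leq\sec_R\leq1$ and has $u=\frac{1+2\delta}3$, $|W_+|^2=\frac83(1-\delta)^2$, and $W_-=Z=0$. It therefore attains equality in \eqref{eq:pointwise} for all $\delta\geq\delta_0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Such a manifold $M$ is closed, with $|\sigma(M)|=b_2(M)$ and $\chi(M)=2+b_2(M)$. Since $\Lambda(\delta)<\frac12$, Theorem~\ref{mainthm} gives $b_2(M)\leq1$. Up to orientation, $M$ thus has the intersection form of $S^4$ or $\C P^2$. By Freedman~\cite{freedman}, this form determines the homeomorphism type of a smooth closed simply-connected $4$-manifold.
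\end{proof}

\appendix
\section{Comparing the explicit functions}\label{app}

\begin{proposition}\label{prop:compare}
We have $\Lambda<\lambda$ on $(0,\delta_3)$, and $\Lambda=\lambda$ on $[\delta_3,1]$.
\end{proposition}

\begin{proof}
Denote the two expressions in \eqref{eq:Lambda} by $\Lambda_1$ and $\Lambda_2$. By \eqref{eq:delta0},
\[
\tfrac1{16}<\delta_1<\delta_0<\delta_2<\delta_3<\tfrac14,
\]
so $\Lambda=\Lambda_2=\lambda$ on $[\delta_3,1]$. We treat the other intervals in order.

On $(0,\delta_1)$, let $s=\sqrt{24/\delta}$. Since $s>8$, we have $\sqrt{s^2+36}<s+2$, and hence
\[
\Lambda_1=\frac{\sqrt{s^2+36}-6}{18}<\frac{s-4}{18}<\lambda.
\]

On $[\delta_1,\delta_0]$, we have
\[
3\sqrt\delta\,\Lambda_1=\sqrt{\delta+\tfrac23}-\sqrt\delta<\tfrac23(1-\delta)<\frac{4(1-\delta)}{\sqrt{15(\delta+2)}}=3\sqrt\delta\,\lambda.
\]
Indeed, the left side of the first inequality is convex, and at $\delta=\frac1{16}$ and $\delta=\frac14$ that inequality reduces to $\frac{35}{48}<\frac{49}{64}$ and $\frac{11}{12}<1$. The second holds since $15(\delta+2)<36$.

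On $[\delta_0,\delta_2)$, the claim $\Lambda_2<\lambda$ is the AM--GM inequality
\[
24\delta^2-12\delta+15=15(1-\delta)^2+9\delta(\delta+2)>6(1-\delta)\sqrt{15\,\delta(\delta+2)},
\]
which is strict because $15(1-\delta)^2>9\delta(\delta+2)$ for $\delta<\frac14$.

On $[\delta_2,\delta_3)$, let $h=4-8\delta-5\delta^2>0$. Expanding shows that $p^2-3q=4(1-\delta)^4$ and $3q-h^2=f(\delta)$, with $f$ as in \eqref{eq:f}. Since $f$ is strictly increasing on $[0,1]$ and vanishes at $\delta_3$, we get $\sqrt{3q}<h$, and therefore
\[
\Lambda_2=\frac{8(1-\delta)^2}{3(p+h)}<\frac{8(1-\delta)^2}{3\big(p+\sqrt{3q}\,\big)}=\lambda.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{alakhrass}
M.~Alakhrass, \emph{A note on positive partial transpose blocks}, arXiv:2112.13667.

\bibitem{bgs}
W.~Ballmann, M.~Gromov, and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics, vol.~61, Birkh\"auser, 1985.

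\bibitem{besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{bkm}
R.~G. Bettiol, M.~Kummer, and R.~A.~E. Mendes, \emph{Geography of pinched four-manifolds}, Comm. Anal. Geom. \textbf{32} (2024), 1255--1310. Numbering follows arXiv:2106.02138.

\bibitem{cg1}
J.~Cheeger and M.~Gromov, \emph{On the characteristic numbers of complete manifolds of bounded curvature and finite volume}, Differential geometry and complex analysis, Springer, 1985, pp.~115--154.

\bibitem{cg2}
J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem{dr}
R.~Di\'ogenes and E.~Ribeiro Jr., \emph{Four-dimensional manifolds with pinched positive sectional curvature}, Geom. Dedicata \textbf{200} (2019), 321--330.

\bibitem{finsler}
P.~Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. \textbf{9} (1936), 188--192.

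\bibitem{freedman}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{luo-wang}
Y.~Luo and Q.~Wang, \emph{Volume and the Euler characteristic of positively curved four-manifolds}, arXiv:2612.41942.

\bibitem{polombo}
A.~Polombo, \emph{Nombres caract\'eristiques d'une vari\'et\'e riemannienne de dimension $4$}, J. Differential Geom. \textbf{13} (1978), 145--162.

\bibitem{thorpe}
J.~A. Thorpe, \emph{On the curvature tensor of a positively curved $4$-manifold}, Proc. Thirteenth Biennial Seminar of the Canadian Mathematical Congress, vol.~2, 1972, pp.~156--159.

\bibitem{ville-neg}
M.~Ville, \emph{On $\frac14$-pinched $4$-dimensional Riemannian manifolds of negative curvature}, Ann. Global Anal. Geom. \textbf{3} (1985), 329--336.

\bibitem{ville-pos}
M.~Ville, \emph{Les vari\'et\'es riemanniennes de dimension $4$ $\frac4{19}$-pinc\'ees}, Ann. Inst. Fourier (Grenoble) \textbf{39} (1989), 149--154.

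\end{thebibliography}
\end{document}
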